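\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Abm}{\mathbf{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Od}{\Omega^\dagger}
\newcommand{\Td}{\Theta^\dagger}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Multiple Systems Estimation with Empty Overlaps: Identifiability and Existence for Interactions of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the lists used in multiple systems estimation overlap sparsely, a Poisson log-linear model may fail to estimate the number of unobserved cases. Chan, Silverman and Vincent characterized non-identifiability for models with two-list effects, and checked existence across models by solving exponentially many linear programs. We characterize non-identifiability for models of any order, hierarchical or not, and with covariates. We show that having a unique estimate is inherited by submodels, so that one linear program checks all the models at once. We then give explicit criteria on the pattern of zeros that decide whether the estimate is finite and positive, zero, infinite or undetermined. They cover every hierarchical model for the data that typically arise when capture probabilities are small, and arbitrary data for a class containing all decomposable models. Finally, we prove that the general problem is NP-complete, even for two-list effects with no case on more than three lists. Several published data sets are settled by inspection.
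\end{abstract}

\noindent{\it Keywords:} Bonferroni inequalities; Euler characteristic; Log-linear models; Mark-recapture; Model identifiability; Sparse tables.

\section{Introduction}

Multiple systems estimation infers the size of a hidden population from the overlaps between incomplete lists of its members. A log-linear model is fitted to the observed counts and extrapolated to the ``dark figure'', the number of cases on no list \citep{F72,C89}. In applications to human trafficking many counts are zero, and it is then not clear which models give an estimate at all.

\cite{CSV} studied this question for models with two-list effects. Their Proposition 1 says that such a model is non-identifiable exactly when it includes every pair of lists and no three lists overlap pairwise. They treated existence separately, by a linear program based on the theory of \cite{FR}. They found no evident ordering among the models that pass, and their check of all models solves $2^M$ programs when $M$ pairs do not overlap. Higher-order effects and covariates were suggested as extensions. \cite{SCV} extended the fitting algorithm to higher orders, proved that existence depends only on which counts are zero, and gave an example in which it is lost and then regained as cases are deleted. \cite{SPK} detect parameter redundancy in sparse tables by a rank calculation for each model.

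Our first purpose is to prove the identifiability theorem for all models, and to show that existence and identifiability taken together are monotone in the model. An identifiable model can still estimate the dark figure as zero or infinity, so one would really like an equally explicit rule for what happens to the dark figure itself. We give such a rule for all hierarchical models under a condition on the data, and another for all data under a condition on the model. We then prove that, unless P${}={}$NP, no efficient rule covers all models and all data.

Several of our tools are established ones. Directions along which the likelihood never decreases are central to \cite{H74}, \cite{G09} and \cite{FR}, and a recent preprint classifies estimates of general linear combinations in Poisson regression \citep{P26}. \cite{EFRS} split reducible models to study existence in complete tables. We also use a connection with bounds for the probability of a union: the linear program of \cite{H65}, the tree and chordal bounds of \cite{H76} and \cite{D02}, and the Euler characteristic method of \cite{NW}. \cite{KMM} show that computing the best such bounds is NP-hard.

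Section 2 treats identifiability and the check of all models. Section 3 gives the criteria for the dark figure and their limits. Section 4 applies them to data, and Section 5 concludes. The proofs are in the supplementary materials.

\section{The Model}

\subsection{Notation and Definitions}

Let $V=\{1,\dots,t\}$ be the set of lists, each assumed to contain at least one case. For non-empty $\omega\subseteq V$, let $N_\omega$ count the cases with {\em capture history} $\omega$, that is, on exactly the lists in $\omega$. Put
\[
N^*_\theta=\sum_{\omega\supseteq\theta,\ \omega\ne\emptyset}N_\omega,\qquad
S=\{\omega\neq\emptyset:N_\omega>0\},\qquad K=\{\theta:N^*_\theta>0\}.
\]
The members of $S$ are the {\em observed} histories, and $m=N^*_\emptyset$ is the number of observed cases. A family of sets is {\em hierarchical} if it is closed under taking subsets. Thus $K$ is hierarchical.

A {\em model} is a family $\Theta$ of subsets of $V$ containing $\emptyset$ and all singletons. It takes the counts to be independent Poisson variables with
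\[
\log\mu_\omega=\sum_{\theta\in\Theta,\ \theta\subseteq\omega}\alpha_\theta ,
\]
so that the dark figure has mean $\exp\alpha_\emptyset$. The pairs in $\Theta$ are the edges of a graph $G$ on $V$. A {\em two-list model} contains no larger sets, and is {\em full} if $G$ is complete.

\subsection{Dealing with Empty Overlaps}

If $\theta\in\Theta$ and $N^*_\theta=0$, the likelihood is greatest at $\alpha_\theta=-\infty$. Following \cite{CSV} and \cite{SCV}, we remove these parameters and the cells they force to zero. What remains is
\[
\Td=\Theta\cap K,\qquad
\Od=\{\omega\ne\emptyset:\omega\text{ contains no member of }\Theta\setminus K\}.
\]
Let $\Abm$ have entries $1[\theta\subseteq\omega]$ for $\omega\in\Od$ and $\theta\in\Td$. The log likelihood is
\[
\ell(\alpha)=\sum_{\omega\in\Od}(N_\omega\eta_\omega-e^{\eta_\omega}),\qquad \eta=\Abm\alpha,\quad \alpha\in\mathbb R^{\Td}.
\]
The estimate {\em exists} if $\ell$ attains its supremum. This is the property tested by the linear program in \citet[Section 2.6]{CSV}. The model is {\em identifiable} if $\Abm$ has full column rank. We call it {\em regular} if both hold, so that $\ell$ has a unique maximizer.

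\subsection{Identifiability}

Let $K^+$ be the family of sets all of whose proper subsets lie in $K$. It consists of $K$ together with the minimal sets of lists that have no case in common.

\begin{proposition}\label{p:id}
A model $\Theta$, hierarchical or not, is non-identifiable if and only if $K^+\subseteq\Theta$. In that case the null space of $\Abm$ is spanned by the vector with entries $(-1)^{|\theta|}$, and the estimate exists if and only if $S=K\setminus\{\emptyset\}$.
\end{proposition}

Every data set therefore has a single smallest non-identifiable model. It contains all pairs, and contains a triple exactly when the three lists overlap pairwise, so the two-list case is the proposition of \cite{CSV}. More generally, the model with all effects of order at most $k$ is identifiable if and only if there are $k+1$ lists of which every $k$ share a case.

To allow for covariates, let $z$ range over a finite set of strata or observed covariate values. Suppose that $\log\mu_{\omega z}=\sum_{\theta\subseteq\omega}\alpha_\theta(z)$, where each function $\alpha_\theta$ ranges over a linear space $L_\theta$. Let the cells kept in stratum $z$ be the non-empty members of a hierarchical family $\Delta_z\ni\emptyset$.

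\begin{proposition}\label{p:cov}
Some change of parameters adds $f(z)$ to the log dark figure in each stratum, while fixing the means of all the cells kept, if and only if for every $\theta$ the function $f$ agrees on $\{z:\theta\in\Delta_z\}$ with a member of $L_\theta$.
\end{proposition}

For example, suppose that $L_\theta$ contains the constants for $\theta\in\Theta$ and is zero otherwise, and that cells are removed according to the pooled data, as \cite{CSV} suggest. The possible $f$ then form the space $\bigcap_{\theta\in K}L_\theta$ if $K^+\subseteq\Theta$, and otherwise $f=0$.

\subsection{Checking All Models}

\begin{proposition}\label{p:all}
Let $\Theta$ be a model omitting at least one subset of $V$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Theta$ is regular;
\item[(ii)] every model contained in $\Theta$ is regular;
\item[(iii)] the estimate exists for every model contained in $\Theta$.
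\end{enumerate}
If $\Theta$ is hierarchical, (iii) may be restricted to hierarchical models.
\end{proposition}

To check all two-list models it is thus enough to check the full one, and the $2^M$ linear programs are replaced by one. The same holds at every order. By Proposition~\ref{p:id}, the only irregular models that pass the linear program are those containing $K^+$, and these all pass or all fail. This accounts for every case in which adding a parameter restores existence.

\section{Estimating the Dark Figure}

\subsection{Four Possible Outcomes}

Consider all tables $(x_\omega)_{\omega\neq\emptyset}$ of non-negative real numbers such that $x^*_\theta=N^*_\theta$ for every non-empty $\theta\in\Theta$. Let $m_-$ and $m_+$ be their least and greatest totals. These are the best bounds on the size of the union of the lists given the intersections in the model, and $m_-\le m\le m_+$. Call a sequence of parameter vectors {\em maximizing} if $\ell$ tends to its supremum along it.

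\begin{lemma}\label{l:four}
For any model and any data, the estimate of the dark figure is
\begin{enumerate}
\item {\em proper} if $m_-<m<m_+$: along all maximizing sequences $\exp\alpha_\emptyset$ tends to the same limit in $(0,\infty)$;
\item {\em infinite} if $m_-<m=m_+$: it tends to $\infty$ along all of them;
\item {\em zero} if $m_-=m<m_+$: it tends to $0$ along all of them;
\item {\em undetermined} if $m_-=m_+$: the profile likelihood of $\alpha_\emptyset$ is constant.
\end{enumerate}
A regular model gives a proper estimate. Each of the inequalities $m_-<m$ and $m<m_+$ is preserved when parameters are removed or cases are added.
\end{lemma}

The division into four outcomes belongs to the general theory cited in the introduction, and the lemma is the form it takes here. Our task is to decide from the pattern of zeros when $m=m_+$ and when $m=m_-$.

\subsection{Arbitrary Hierarchical Models}

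For a hierarchical model define
\[
E(\omega)=\sum_{\theta\in\Theta,\ \theta\subseteq\omega}(-1)^{|\theta|}.
\]
This is one minus the Euler characteristic of the part of $\Theta$ inside $\omega$.

\begin{proposition}\label{p:euler}
Let $\Theta$ be hierarchical, and suppose that $N_\theta>0$ for every non-empty $\theta\in\Td$. If $E$ is non-zero at an observed history, or takes both signs on $\Od$, the model is regular. Otherwise the estimate of the dark figure is infinite if $E$ takes a negative value on $\Od$, zero if it takes a positive value there, and undetermined if it vanishes there.
\end{proposition}

The hypothesis holds for all models simultaneously when $S=K\setminus\{\emptyset\}$. In that case $E$ vanishes on $S$ exactly when $K\subseteq\Theta$, so a hierarchical model omitting any member of $K$ is regular.

This is the typical case for a fixed number of lists with small capture probabilities. Suppose that the true Poisson means satisfy $\mu_{\omega\cup\{i\}}\le\varepsilon\mu_\omega$ whenever $\omega\ne\emptyset$ and $i\notin\omega$. Then
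\[
\Pr(N_{\omega\cup\{i\}}>0,\ N_\omega=0)\le\varepsilon\mu_\omega e^{-\mu_\omega}\le\varepsilon/2 .
\]
Hence $S=K\setminus\{\emptyset\}$ with probability at least $1-t2^{t-2}\varepsilon$, whatever the population size and whether or not the fitted model is correct.

\subsection{Two-List Models}

Call a history {\em connected} if it induces a connected subgraph of $G$. Triangles count as chordless cycles.

\begin{proposition}\label{p:two}
Let $\Theta$ be a two-list model, and suppose that $N_i>0$ for every list $i$.
\begin{enumerate}
\item[(a)] The model is regular if and only if its estimate of the dark figure is proper.
\item[(b)] $m=m_-$ if and only if the model is full and no case is on more than two lists.
\item[(c)] If some chordless cycle of $G$ has $N_{ij}>0$ on all its edges, then $m<m_+$.
\item[(d)] Suppose also that $N_{ij}>0$ for every edge of $G$ with $N^*_{ij}>0$. Then $m=m_+$ if and only if every observed history is connected and every chordless cycle of $G$ has an edge with $N^*_{ij}=0$.
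\end{enumerate}
\end{proposition}

The triangle condition of \cite{CSV} is thus the case of the cycle condition in (d) in which $G$ is complete. When all $N_i>0$ and no case is on three lists, the proposition classifies every two-list model. In particular, the full model then estimates the dark figure as zero whenever it is identifiable.

\subsection{Arbitrary Data}

We now drop the conditions on the data. Let $\Theta$ be hierarchical. For $W\subseteq V$ put $\Theta_W=\{\theta\in\Theta:\theta\subseteq W\}$ and $S_W=\{\omega\cap W:\omega\in S\}$. Note that $S_W$ may contain $\emptyset$. Let $m^W$ and $m^W_\pm$ be the values of $m$ and $m_\pm$ when only the lists in $W$ are used, with model $\Theta_W$.

A {\em split} of $W$ is a pair of proper subsets $A,B$ with $A\cup B=W$ and $A\cap B\in\Theta$, such that each member of $\Theta_W$ lies in $A$ or in $B$. Split $V$ repeatedly, in any order, until no further split is possible, and call the resulting sets {\em blocks}.

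\begin{proposition}\label{p:blocks}
For any hierarchical model and any data:
\begin{enumerate}
\item[(a)] $m=m_+$ if and only if every observed history is connected and $m^W=m^W_+$ for every block $W$;
\item[(b)] $m=m_-$ if and only if $m=m^W_-$ for some block $W$.
\end{enumerate}
\end{proposition}

The model is {\em decomposable} if all its blocks belong to $\Theta$.

\begin{corollary}\label{c:dec}
For a decomposable model, $m=m_+$ if and only if every observed history is connected, and $m=m_-$ if and only if some member of $\Theta$ meets every observed history. The model is regular if and only if some observed history is disconnected and $S_\theta$ is hierarchical for every maximal $\theta\in\Theta$.
\end{corollary}

The simplest other blocks are {\em holes}, of two kinds. A {\em shell} is a minimal set outside $\Theta$ with at least three elements. A {\em ring} is the vertex set of a chordless cycle of $G$ of length at least four. For a given ring, let $\delta(\omega)$ be the set of its edges having exactly one end in $\omega$.

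\begin{proposition}\label{p:holes}
Let $\Theta$ be hierarchical.
\begin{enumerate}
\item[(a)] For a shell $W$, we have $m^W=m^W_+$ if and only if $S_W$ omits a non-empty subset of $W$ of even order. We have $m=m^W_-$ if and only if $S_W$ omits both $\emptyset$ and a subset of odd order.
\item[(b)] For a ring $W$, we have $m^W=m^W_+$ if and only if all non-empty members of $S_W$ are connected and $N^*_{ij}=N^*_W$ for some edge of the ring. We have $m=m^W_-$ if and only if either some edge of the ring meets every observed history, or there is a set $F$ of its edges, with $|F|\ge3$ odd, such that $|F\triangle\delta(\omega)|=1$ for all $\omega\in S$.
\item[(c)] Consider the condition that every observed history is connected and $m^W=m^W_+$ for every hole $W$. It is equivalent to $m=m_+$ for all data if and only if every block is a member of $\Theta$ or a hole.
\end{enumerate}
\end{proposition}

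Part (a) reflects the classical estimator for the model without its highest interaction \citep{F72}. Propositions~\ref{p:blocks} and \ref{p:holes} together decide the outcome for all data whenever the blocks are members of $\Theta$ or holes. This class includes all decomposable models and all two-list models with at most five two-list effects. By (c), it is exactly the class for which testing holes separately always decides whether $m=m_+$.

\subsection{The Limits of Simple Criteria}

The full two-list model is identifiable exactly when $\sum_{i<j<k}N^*_{ij}N^*_{jk}N^*_{ik}>0$. One might hope for a similar formula for regularity. There is none of comparable size.

\begin{proposition}\label{p:hard}
Consider data with all $N_i>0$ and no case on more than three lists, given as a list of observed histories.
\begin{enumerate}
\item[(a)] Deciding whether the full two-list model is regular is NP-complete.
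\item[(b)] It can be decided in time $2^{O(t)}$, but not in time $2^{o(t)}$ unless the exponential time hypothesis fails.
\item[(c)] Unconditionally, regularity is not equivalent to $P_t(\mathbf N)>0$ for any polynomials $P_t$ computed from the counts and non-negative constants by $t^{O(1)}$ additions and multiplications.
\end{enumerate}
\end{proposition}

By Propositions~\ref{p:all} and \ref{p:two}(a), the same statements hold for deciding whether the estimate exists in all two-list models, and whether the full model gives a proper estimate. Under the hypothesis in (b), the single linear program of Proposition~\ref{p:all} is therefore optimal up to the constant in the exponent. The number three cannot be lowered, by Proposition~\ref{p:two}(b).

\section{Empirical Applications}

\subsection{Four Trafficking Data Sets}

By Propositions~\ref{p:all} and \ref{p:two}, every two-list model is regular provided that all $N_i>0$, some case is on at least three lists, and $N_{ij}N_{jk}N_{ik}>0$ for some three lists. All four empirical data sets tabulated in \cite{CSV} satisfy these conditions. Suitable triples are A, D, E for both New Orleans and the Western site, LA, NG, PF for the UK, and O, P, R for the Netherlands. For New Orleans this observation replaces $2^{18}$ linear programs.

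The Netherlands data have $S=K\setminus\{\emptyset\}$, with 13 observed pairs and 5 observed triples, so Proposition~\ref{p:euler} covers every hierarchical model. Any that omits one of these 18 effects is regular. Now take the model with all 15 pairs and the 5 observed triples. On $\Od$, the function $E$ is 0 at observed histories and 1 at unobserved triples. At a set of four lists it is 3 minus the number of observed triples in the set, which is non-negative because every observed triple contains list P. At the one set of five lists it is 1. This model is identifiable, but estimates the dark figure as zero.

\subsection{An Example with Four Lists}

\citet[Table 1]{SCV} fit the decomposable model with maximal terms ABC and AD to four tables, two of which fail the existence check. One of these has non-zero counts
\[
N_A=13,\ N_B=16,\ N_C=12,\ N_D=11,\ N_{AB}=3,\ N_{BD}=4,\ N_{ABC}=2 .
\]
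Corollary~\ref{c:dec} explains the failure: $S_{ABC}$ contains ABC but not AC. Deleting the two cases with history ABC makes this family hierarchical and restores existence.

However, the history BD is disconnected, and neither ABC nor AD meets every observed history. The estimate of the dark figure is therefore proper either way. Among cases not on A the model makes D independent of (B, C), so the estimate is $11(16+12)/4=77$. The existence check can thus discard a model whose estimate of population size is well defined.

\section{Concluding Remarks}

Identifiability is decided for every model by the single family $K^+$, and regularity is inherited by submodels. A forward search can therefore abandon any branch once it reaches an irregular model. If only the population size is of interest, the relevant condition is the weaker one $m_-<m<m_+$, which is monotone in the data as well.

Our explicit criteria for this condition do not cover every combination of model and data, and Proposition~\ref{p:hard} shows that some such restriction is needed. In the remaining cases Proposition~\ref{p:blocks} confines the linear programming for a hierarchical model to its individual blocks. All these results concern whether an estimate is defined. They do not address its precision or the adequacy of the model.

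\appendix
\section{Supplementary Materials}

Every function $q$ on the subsets of $V$ has a unique expansion
\begin{equation}\label{e:mob}
q(\omega)=\sum_{\theta\subseteq\omega}\lambda_\theta,\qquad
\lambda_\theta=\sum_{\psi\subseteq\theta}(-1)^{|\theta|-|\psi|}q(\psi).
\end{equation}
On a hierarchical family, the values and the coefficients determine one another. In particular, $q$ vanishes on its non-empty members if and only if $\lambda_\theta=(-1)^{|\theta|}q(\emptyset)$ throughout the family.

Let $\LL(\Theta)$ be the space of functions whose coefficients vanish outside $\Theta$. Put $\Delta=\Od\cup\{\emptyset\}$. This family is hierarchical, contains $K$, and satisfies $\Delta\cap\Theta=\Td$.

\subsection{Identifiability}

\pf{Proof of Proposition~\ref{p:id}}
Extend $\lambda\in\mathbb R^{\Td}$ by zero. By (\ref{e:mob}), $\Abm\lambda=0$ if and only if $\lambda_\theta=(-1)^{|\theta|}\lambda_\emptyset$ for all $\theta\in\Delta$. There is a non-zero solution exactly when $\Delta\subseteq\Theta$, and it is unique up to scale.

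If $\Delta\subseteq\Theta$ then $\Delta=\Td\subseteq K$, so $K=\Delta\subseteq\Theta$. Any $\sigma\in K^+\setminus K$ is then outside $\Delta$, and so contains a member of $\Theta\setminus K$. This member can only be $\sigma$, and hence $K^+\subseteq\Theta$. Conversely, suppose that $K^+\subseteq\Theta$. Every set outside $K$ contains a member of $K^+\setminus K$, so $\Delta=K\subseteq\Theta$.

In this case $\Abm$ has $|K|-1$ rows and rank $|K|-1$, so $\eta$ is unrestricted. The supremum is then attained exactly when $N_\omega>0$ for all $\omega\in K\setminus\{\emptyset\}$. \done

\pf{Proof of Proposition~\ref{p:cov}}
Apply (\ref{e:mob}) in each stratum. Increments $\lambda_\theta\in L_\theta$ have the stated effect exactly when $\lambda_\theta(z)=(-1)^{|\theta|}f(z)$ whenever $\theta\in\Delta_z$. These are separate conditions for the different $\theta$, which gives the result. In the pooled example $\Delta_z=\Delta$, and the possible $f$ form $\bigcap_{\theta\in\Delta}L_\theta$. By the previous proof this is the space stated. \done

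\subsection{Directions and the Check of All Models}

A {\em direction} is a function $q\in\LL(\Theta)$ that is non-positive on all non-empty sets and zero on $S$. It is {\em upward} if $q(\emptyset)=1$ and {\em downward} if $q(\emptyset)=-1$. We use three facts.

First, suppose that $q\in\LL(\Theta)$ is zero on $S$ and non-positive on $\Od$. Making its coefficients on $\Theta\setminus K$ sufficiently negative gives a direction with the same values on $\Delta$. We say that $q$ {\em extends} to a direction.

Second, adding to $\alpha$ the coefficients on $\Td$ of a direction $q$ increases $\ell$ by
\begin{equation}\label{e:gain}
\sum_{\omega\in\Od}e^{\eta_\omega}\bigl(1-e^{q(\omega)}\bigr)\ge0 .
\end{equation}

Third, each summand of $\ell$ is bounded above, and so is bounded along a maximizing sequence. Along such a sequence every $\eta_\omega$ is therefore bounded above, and those with $\omega\in S$ are bounded.

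\begin{lemma}\label{l:dir}
The estimate exists if and only if every direction vanishes on $\Od$. The model is regular if and only if every direction vanishes on $K$.
\end{lemma}

\pf{Proof}
By (\ref{e:gain}), a direction not vanishing on $\Od$ rules out a maximum. If there is no maximum, there is a maximizing sequence with $\|\eta\|\to\infty$. A limit point of $\eta/\|\eta\|$ is a non-zero vector in the column space of $\Abm$, non-positive and zero on $S$, and it extends to a direction. This proves the first statement, which is classical.

Null vectors of $\Abm$ also extend to directions. Hence the model is regular exactly when all directions have zero coefficients on $\Td$. Their coefficients on $K\setminus\Theta$ are always zero, so by (\ref{e:mob}) this means that they vanish on $K$. \done

\pf{Proof of Proposition~\ref{p:all}}
A direction for a submodel is a direction for $\Theta$, and $K$ does not depend on the model. So (i) implies (ii) by Lemma~\ref{l:dir}, and clearly (ii) implies (iii).

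Suppose that (iii) holds and (i) fails. Then $\Theta$ is non-identifiable, so $K^+\subseteq\Theta$. Since $\Theta$ omits a set, so does $K$, and we may choose $\sigma\in K^+\setminus K$. As $|\sigma|\ge2$, the family $\Theta'=\{\theta\in\Theta:\theta\not\supseteq\sigma\}$ is a model. It contains $K^+\setminus\{\sigma\}$, and is hierarchical if $\Theta$ is. Define $q\in\LL(\Theta')$ by
\[
q(\omega)=\sum_{\theta\in K,\ \theta\subseteq\omega}(-1)^{|\theta|-|\sigma|}.
\]
If a non-empty $\omega$ is kept in the fit of $\Theta'$, its subsets outside $K$ are exactly those containing $\sigma$. The alternating sum over all its subsets is zero, so
\[
q(\omega)=-\sum_{\sigma\subseteq\theta\subseteq\omega}(-1)^{|\theta|-|\sigma|}=-1[\omega=\sigma].
\]
The cell $\sigma$ is kept and is not observed. By Lemma~\ref{l:dir} the estimate does not exist for $\Theta'$, a contradiction. \done

\subsection{The Four Outcomes}

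\pf{Proof of Lemma~\ref{l:four}}
Any table $x$ in the definition of $m_\pm$ is zero outside $\Od$, and satisfies
\begin{equation}\label{e:dual}
\sum_{\omega\in\Od}(x_\omega-N_\omega)q(\omega)=(x^*_\emptyset-m)\,q(\emptyset)\qquad\text{for all }q\in\LL(\Theta).
\end{equation}
For a direction the left side is non-positive, so an upward direction forces $m=m_+$. Conversely, linear programming duality gives $q\in\LL(\Theta)$ with $q(\emptyset)=1$, non-positive elsewhere, such that $\sum_\omega N_\omega q(\omega)=m-m_+$. If $m=m_+$ this is a direction. The argument for $m_-$ is the same. Thus
\begin{equation}\label{e:updown}
\begin{split}
m=m_+&\iff\text{there is an upward direction},\\
m=m_-&\iff\text{there is a downward direction}.
\end{split}
\end{equation}
The last two assertions of the lemma follow, using Lemma~\ref{l:dir} and the fact that a direction remains one when $\Theta$ grows or $S$ shrinks. If both kinds of direction exist, (\ref{e:gain}) lets us move $\alpha_\emptyset$ to any value without decreasing $\ell$. This is case 4.

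For the other cases, (\ref{e:dual}) gives
\begin{equation}\label{e:alpha}
(x^*_\emptyset-m)\,\alpha_\emptyset=\sum_{\omega\in\Od}(x_\omega-N_\omega)\eta_\omega ,
\end{equation}
and every term on the right is bounded above along a maximizing sequence.

In case 2, take $x$ with total $m_-$ and an upward direction $q$. By (\ref{e:dual}), some $\omega\notin S$ has $x_\omega>0>q(\omega)$. The gain (\ref{e:gain}) tends to zero along a maximizing sequence, so $\eta_\omega\to-\infty$. Then (\ref{e:alpha}) gives $\alpha_\emptyset\to\infty$. Case 3 is the same, with total $m_+$ and a downward direction.

In case 1, use the identity
\[
2\ell\bigl(\tfrac12(\alpha+\alpha')\bigr)-\ell(\alpha)-\ell(\alpha')=\sum_{\omega\in\Od}\bigl(e^{\eta_\omega/2}-e^{\eta'_\omega/2}\bigr)^2 .
\]
It shows that each $e^{\eta_\omega/2}$ is Cauchy along a maximizing sequence, with a limit independent of the sequence. Applying (\ref{e:alpha}) with totals $m_-$ and $m_+$ shows that $\alpha_\emptyset$ is bounded. For the second of these tables, every $\eta_\omega$ with $x_\omega\neq N_\omega$ is therefore bounded, and so converges to a finite limit independent of the sequence. By (\ref{e:alpha}), so does $\alpha_\emptyset$. \done

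\subsection{The Euler Characteristic and Two-List Criteria}

\pf{Proof of Proposition~\ref{p:euler}}
A direction vanishes on the non-empty members of the hierarchical family $\Td$. By (\ref{e:mob}) it equals $cE$ on $\Delta$, where $c$ is its value at $\emptyset$. Conversely, $cE$ extends to a direction exactly when it is zero on $S$ and non-positive on $\Od$. If only $c=0$ is possible, the model is regular by Lemma~\ref{l:dir}. The other cases follow from (\ref{e:updown}) and Lemma~\ref{l:four}. \done

\pf{Proof of Proposition~\ref{p:two}}
A direction vanishes on singletons, so it has the form
\begin{equation}\label{e:pair}
q(\omega)=c(1-|\omega|)+\sum_{\{i,j\}\subseteq\omega}\lambda_{ij},\qquad c=q(\emptyset).
\end{equation}
Here $\lambda_{ij}=0$ off $G$, and $\lambda_{ij}\le c$ for all pairs, with equality if $N_{ij}>0$.

(a) If the estimate is proper then $c=0$, so all $\lambda_{ij}\le0$. Since $q$ vanishes on $S$, it vanishes on all subsets of members of $S$. Lemma~\ref{l:dir} gives regularity. The converse is in Lemma~\ref{l:four}.

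(b) If $c=-1$ then $G$ is complete and $q(\omega)\le-\frac12(|\omega|-1)(|\omega|-2)$, so no history of order three or more is observed. Conversely, under these two conditions the right side is a downward direction.

(c) If $c=1$, then $q=1$ on the vertex set of such a cycle, which is impossible.

(d) The cycle condition is necessary by (c). When it holds, each $\omega\in\Od$ induces a forest, because a shortest cycle in $\omega$ would be chordless with $N^*_{ij}>0$ on all its edges. So $E(\omega)$ is one minus the number of components of $\omega$, and Proposition~\ref{p:euler} applies. \done

\subsection{Blocks and Holes}

\pf{Proof of Proposition~\ref{p:blocks}}
Let $A,B$ be a split of $V$ and put $D=A\cap B$. Any $q\in\LL(\Theta)$ can be written $q(\omega)=f(\omega\cap A)+g(\omega\cap B)$, with $f\in\LL(\Theta_A)$ and $g\in\LL(\Theta_B)$. For $\tau\subseteq D$ let $h(\tau)=\max\{f(\psi):\psi\subseteq A,\ \psi\cap D=\tau\}$. Because $D\in\Theta$, the function $h(\cdot\cap D)$ lies in both spaces. Subtracting it from $f$ and adding it to $g$, we may assume that
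\begin{equation}\label{e:max}
f\le0,\qquad g(\psi)=\max\{q(\omega):\omega\cap B=\psi\}.
\end{equation}

(a) Let $q$ be upward. If $\omega$ is the disjoint union of non-empty sets $\omega_1,\omega_2$ with no edge between them, then $q(\omega)=q(\omega_1)+q(\omega_2)-1<0$. So observed histories are connected. By (\ref{e:max}), $g$ is an upward direction for the data on $B$. By symmetry there is one for $A$, and by induction there is one for every block.

Conversely, suppose that the stated conditions hold. A path that leaves $A$ and returns does so through the clique $D$, so the non-empty members of $S_A$ are connected, and likewise for $B$. By induction there are upward directions $q_A,q_B$ for the data on $A$ and $B$. Put
\[
q(\omega)=q_A(\omega\cap A)+q_B(\omega\cap B)-1[\omega\cap D=\emptyset].
\]
Then $q\in\LL(\Theta)$ and $q(\emptyset)=1$. If $\omega$ meets $D$, the first two terms are non-positive, and both are zero when $\omega\in S$. If $\omega$ misses $B$ then $q(\omega)=q_A(\omega)$, and similarly if it misses $A$. Every other $\omega$ has $q(\omega)\le-1$ and is disconnected, hence unobserved. So $q$ is upward.

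(b) If $q\le0$ on all sets, including $\emptyset$, then $f,g\le0$ by (\ref{e:max}). By induction
\begin{equation}\label{e:sum}
q(\omega)=\sum_{\text{blocks }W}q_W(\omega\cap W),\qquad q_W\in\LL(\Theta_W),\quad q_W\le0 ,
\end{equation}
and such a sum vanishes on $S$ exactly when each $q_W$ vanishes on $S_W$. So a downward direction exists if and only if some block has a non-positive $q_W$ that vanishes on $S_W$ and is negative at $\emptyset$. This says that $\emptyset\notin S_W$ and that the data on $W$ have a downward direction, that is, $m=m^W=m^W_-$. Since $m^W_-\le m^W\le m$ always holds, (b) follows. \done

\pf{Proof of Corollary~\ref{c:dec}}
If $W\in\Theta$, inclusion-exclusion gives $m^W_-=m^W=m^W_+$. Every member of $\Theta$ lies in a block, so the first sentence follows from Proposition~\ref{p:blocks}.

Regularity requires that there be no upward direction. In that case all directions have the form (\ref{e:sum}). They are then exactly the non-negative combinations of the functions $-1[\omega\cap W=\psi]$, where $W$ is a block and $\psi\subseteq W$ is not in $S_W$. These all vanish on $K$ if and only if every $S_W$ is hierarchical. The maximal members of $\Theta$ are blocks, and the property passes from $W$ to its subsets, so it suffices to check those. \done

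\pf{Proof of Proposition~\ref{p:holes}}
(a) The space $\LL(\Theta_W)$ is defined by the single equation $\sum_{\psi\subseteq W}(-1)^{|\psi|}q(\psi)=0$. An upward direction must therefore be negative at some non-empty $\psi$ of even order. If such a $\psi$ is not in $S_W$, then $1[\omega=\emptyset]-1[\omega=\psi]$ is upward. Likewise, a downward direction must be negative at some $\psi$ of odd order, and $-1[\omega=\emptyset]-1[\omega=\psi]$ is one if $\psi\notin S_W$. Finally, $m=m^W$ means that $\emptyset\notin S_W$.

(b) Connectedness is necessary for an upward direction, as above. Assume it, so that each non-empty member of $S_W$ is a proper arc or all of $W$. If $N^*_{ij}=N^*_W$, all these sets remain connected in the path obtained by deleting the edge $ij$. One minus the number of components of $\omega$ in that path is then an upward direction.

Otherwise every edge lies in a proper arc belonging to $S_W$. Label the ring by the integers modulo $n=|W|$, and suppose that $q$ is upward. For each integer $i$ there is a proper arc $[a,b]\in S_W$ with $a<i\le b$, and then
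\[
\sum_{j=a}^{i-1}(\lambda_j+\lambda_{j,j+1})=q([a,b])-q([i,b])\ge0 .
\]
Repeat with $a$ in place of $i$ until two of the integers reached are congruent modulo $n$. Adding the inequalities between them shows that the sum over a whole period is non-negative. Hence $q(W)\ge1$, a contradiction.

For the second statement we use the description by \cite{BM} of the cut polytope of a graph with no $K_5$ minor. Applied to the wheel with rim $W$, it says that every non-negative function in $\LL(\Theta_W)$ is a non-negative combination of the constant 1, the indicators $1[\omega\cap\{i,j\}=\tau]$ for edges $ij$ and $\tau\subseteq\{i,j\}$, and the functions $|F\triangle\delta(\omega)|-1$ for edge sets $F$ of odd size. Each of these is itself a non-negative member of $\LL(\Theta_W)$. Some combination vanishes on $S_W$ and is positive at $\emptyset$ if and only if one of them does. The constant does not vanish on $S_W$, and the others are positive at $\emptyset$ exactly when $\tau=\emptyset$ or $|F|\ge3$. This gives the stated condition.

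(c) A hole has no split, so it lies on one side of every split of a set containing it, and hence within a block. A member of $\Theta$ contains no hole, and a hole contains no other hole. So if all blocks are of these two types, the holes are exactly the blocks outside $\Theta$, and Proposition~\ref{p:blocks}(a) gives the equivalence.

Now let $B$ be a block of neither type. It contains a hole $W$. For otherwise its graph would be chordal with all cliques in $\Theta$. A chordal graph is complete or has a separating clique, possibly empty \citep{D61}, so $B$ would belong to $\Theta$ or have a split.

Let $X$ be a component of the graph on $B\setminus W$, and let $D$ be the set of its neighbors in $W$. Then $D\notin\Theta$, since otherwise $X\cup D$ and $B\setminus X$ would split $B$. (In a two-list model this forces at least six edges, which justifies the remark in Section 3.4.) Form a forest in $G$ from a spanning tree of $X$ by attaching each list in $D$ as a leaf. Let $S$ consist of all singletons and all sets $X\cup\psi$ with $\psi\subseteq D$. One minus the number of components of $\omega$ in the forest is an upward direction, so $m=m_+$. But $S_W$ contains all subsets of $D$. Any direction $q$ for the data on $W$ thus has $0=\lambda_D=(-1)^{|D|}q(\emptyset)$, so $m^W<m^W_+$. \done

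\subsection{Hardness}

\pf{Proof of Proposition~\ref{p:hard}}
Let $d=|\Td|$. By Lemma~\ref{l:dir} and separation, the model is regular exactly when the rows of $\Abm$, together with the negatives of the rows in $S$, generate $\mathbb R^d$ as a cone. Applying Carath\'eodory's theorem to the $2d$ signed unit vectors shows that at most $2d^2$ generators then suffice. They can be verified by linear programming, so the problem is in NP. Using all the generators gives an algorithm taking time $2^{O(t)}$.

Let $k\ge4$ be even, and let $X$ be a $k$-partite graph with parts indexed by the integers modulo $k$. For each index $a$ and each $r\in\{0,1\}$, put
\[
I_{a,r}=\{a\}\cup\{b: b\equiv r \!\!\pmod 2,\ b\ne a\pm1\}.
\]
None of these sets contains two consecutive indices, and any two non-consecutive indices lie together in one of them.

Take one list for each vertex of $X$, one auxiliary list for each $g=(a,r)$, and three further lists $y_1,y_2,y_3$. Thus $t=|X|+2k+3$. Give count 1 to the following histories, and 0 to all others:
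\begin{itemize}
\item all singletons, and $\{y_1,y_2,y_3\}$;
\item $\{g,u\}$, for each vertex $u$ whose part is in $I_g$;
\item $\{u,v\}$, for each edge of $X$ between consecutive parts;
\item $\{g,u,v\}$, for each edge $uv$ of $X$ with both parts in $I_g$.
\end{itemize}
By Proposition~\ref{p:two}(a,b), the full model is regular if and only if there is no upward direction. We show that this holds exactly when $X$ has a clique of size $k$.

An upward direction has the form (\ref{e:pair}) with $c=1$, and $\lambda_{ij}=1$ on observed pairs. The observed triples then force $\lambda_{uv}=0$ on the edges of $X$ between non-consecutive parts. A clique of size $k$ has one vertex in each part, so $q=1-k+k=1$ on it, which is impossible.

Suppose instead that there is no such clique. Let $T$ be the graph whose edges are the observed pairs together with $y_1y_2$ and $y_2y_3$. Define $q$ by (\ref{e:pair}), with $c=1$ and $\lambda$ the indicator of $T$. Every observed history induces a tree in $T$, so $q=0$ on $S$. The lists in any $\omega\in\Od$ overlap pairwise, which leaves three possibilities:
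\begin{itemize}
\item $\omega\subseteq\{y_1,y_2,y_3\}$;
\item $\omega$ consists of one auxiliary list $g$ and vertices from parts in $I_g$, and induces a star in $T$;
\item $\omega$ is a clique of $X$ missing some part, and induces disjoint paths in $T$.
\end{itemize}
In each case $\omega$ induces a forest, so $q(\omega)\le0$. Hence $q$ extends to an upward direction, and the claim is proved.

Now take an instance of 3-SAT with $k$ clauses, repeating clauses so that $k\ge4$ is even. As in the usual reduction to the clique problem, let each part of $X$ consist of the literals of one clause, and join literals in different parts unless they are contradictory. There is a clique of size $k$ exactly when the formula is satisfiable, which proves (a). Here $t\le5k+3$. The exponential time hypothesis excludes an algorithm taking time $2^{o(k)}$ for 3-SAT with $k$ clauses \citep{IPZ}, which proves (b).

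For (c), let $Y$ be a graph on $n$ vertices. Take each part of $X$ to be a copy of its vertex set, and join copies in different parts when the originals are adjacent. Then $X$ has a clique of size $k$ exactly when $Y$ does, and every count above is a constant or the indicator of an edge of $Y$. In the computation of $P_t$, replace addition by OR, multiplication by AND, and positive constants by 1. The result is a monotone circuit detecting a clique of size $k$ in $Y$. For fixed $k$ its size is $O(n^C)$, with $C$ independent of $k$. But for each fixed $k$ such circuits require size $\Omega(n^k/(\log n)^{2k})$ \citep{R85}. Taking an even $k>\max(C,3)$ gives a contradiction. \done

\end{document}
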